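\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\nb}{{\bar{\mathfrak n}}}
\newcommand{\Ob}{{\overline{\Omega}}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

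\begin{document}

\title{Global multiplicity of singular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact formula for the automorphic multiplicity of every singular representation of a group attached to a simple Jordan algebra. It decides which small representations are automorphic. We also show that the multiplicity one theorem of Kobayashi and Savin needs smallness at only one place, provided that a certain stabilizer has no compact simple factor there. This proviso cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with ring of ad\`eles $\A$, and let $G$ be a simply connected, absolutely simple $k$-group. Suppose that $G$ has a maximal parabolic $k$-subgroup $P=MN$ which is conjugate to its opposite $M\bar N$, and that $N$ is abelian. The Lie algebra $\nb$ of $\bar N$ is then a simple Jordan algebra $J$, of degree $r$ say, and
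\[
\nb=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_r,
\]
where $\Omega_j$ is the variety of elements of rank $j$. An element $x\in\nb$ gives a character $\psi_x$ of $N$, and we write $M_x$ for its stabilizer in $M$. If $\pi=\otimes\pi_v$ is an irreducible representation of $G(\A)$, let $m(\pi)$ be its multiplicity as a subrepresentation of the space of all automorphic forms.

Kobayashi and Savin \cite{KS} proved that $m(\pi)\leq 1$ if \emph{every} $\pi_v$ is a unitary representation realized on $L^2(\omega_v)$, for an $M(k_v)$-orbit $\omega_v$ of rank less than $r$. At archimedean places they also assume that the Lie algebra acts by regular differential operators. Their groups are those for which $J$ is the algebra $H_r(D)$ of hermitian matrices over a composition algebra $D$, or the algebra $J_2(Q)$ of degree two built from a quadratic space $Q$ \cite[\S3.1]{KS}. We call these groups \emph{standard}.

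We consider all $G$, and all irreducible representations whose $N$-spectrum has rank $j$ with $0<j<r$. We call these representations \emph{singular} (Definition \ref{D:singular}). They need not be unitary. By \cite[Theorem 9.4]{KS}, an automorphic representation with one local component of $N$-rank $j$ has $N$-rank $j$ everywhere, and all its components are then singular (Section \ref{S:rank}).

We show in Proposition \ref{P:fibre} that a singular $\pi_v$ determines a single orbit $\omega_v\subseteq\Omega_j(k_v)$, and that for $x\in\omega_v$ the $(N,\psi_x)$-coinvariants of $\pi_v$ form an irreducible representation $\sigma_{x,v}$ of $M_x(k_v)$. We say that $\pi_v$ is \emph{small} if $\sigma_{x,v}$ is one-dimensional. The representations on $L^2(\omega_v)$ are small, with no assumption on the action of the Lie algebra (Corollary \ref{C:L2}). If $x\in\Omega_j(k)$ lies in every $\omega_v$, put $\sigma_x=\otimes\sigma_{x,v}$, and let $m(\sigma_x)$ be the dimension of the space of $M_x(k)$-invariant functionals on $\sigma_x$. This is the automorphic multiplicity of $\sigma_x$.

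The $x$-th Fourier coefficient of an automorphic realization of $\pi$ is such a functional. Our main task is to reverse this step. Here are the key points. The local theory rests on one inequality (Proposition \ref{P:key}), which holds because a certain Weyl group element acts as a Fourier transform. For unitary representations this mechanism goes back to Howe \cite{Ho} and Li \cite{Li1}; see also \cite{We}. Starting from a functional on $\sigma_x$, we sum its translates over the rational orbit of $x$ to get a series $\theta$. The inequality and a maximum principle show that $\theta$ converges. This step is related to Freitag's treatment of singular modular forms \cite{Fr}, and to the automatic convergence theorems for holomorphic forms in \cite{BR} and \cite{Pol}.

The series $\theta$ is $P(k)$-invariant. On a subspace it is also invariant under the Weyl group element, as in Kazhdan's construction for $D_4$ \cite{Ka}. It need not be $G(k)$-invariant, because the terms of rank less than $j$ are missing, and these are complicated even for minimal representations \cite{GK}. We do not compute them. We show that the obstruction to completing $\theta$ is a space of automorphic forms of rank less than $j$, and that this space is zero. The outcome is our main result.

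\begin{thm}\label{T:A}
Let $\pi=\otimes\pi_v$ be an irreducible representation of $G(\A)$ whose local components are singular of rank $j$. Then
\[
m(\pi)=\sum_x m(\sigma_x),
\]
where $x$ runs over the $M(k)$-orbits in $\Omega_j(k)\cap\prod_v\omega_v$.
\end{thm}

For standard groups the sum has at most one term, by the Hasse principle \cite[Theorem 4.2]{KS}. Thus the inequality of \cite{KS} becomes an exact statement.

\begin{cor}\label{C:B}
Suppose that $G$ is standard and that every $\pi_v$ is small of rank $j$. Then $m(\pi)=1$ if some $x\in\Omega_j(k)$ lies in all $\omega_v$ and the character $\sigma_x$ is trivial on $M_x(k)$. Otherwise $m(\pi)=0$.
\end{cor}

For multiplicity one, a single place is enough.

\begin{thm}\label{T:C}
Suppose that $G$ is standard and $\pi$ is automorphic. Assume that, for one place $v$, the representation $\pi_v$ is small of rank $j$ and the stabilizer of a point of $\omega_v$ has no $k_v$-anisotropic simple factor. Then $m(\pi)=1$. Moreover, all local components of $\pi$ are small, except possibly when $G=\Sp_{2r}$ and $j=2$.
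\end{thm}

The condition on the stabilizer holds at all but finitely many places. It holds at every finite place if $G$ has type $E_7$, and at every place if $G$ is split and not symplectic. In Section \ref{S:small} we show that it cannot be omitted, and that Corollary \ref{C:B} can fail if $G$ is not standard.

The closest earlier result, apart from \cite{KS}, is due to Li \cite{Li2}. For a classical dual pair in the stable range and a unitary representation $\tau$ of the smaller group, with abstract theta lift $\vartheta(\tau)$, he proved
\[
m_{\mathrm{disc}}(\tau)\leq m_{\mathrm{disc}}(\vartheta(\tau))\leq m(\vartheta(\tau))\leq m(\tau).
\]
Equality is known for generic parameters and in some further cases \cite{GI}, \cite{CZ}. For $G=\Sp_{2r}$, Theorem \ref{T:A} shows that the last inequality is always an equality. The theorem also covers non-unitary representations, and groups such as $E_7$ which lie outside the classical theory. Particular small representations were realized as residues of Eisenstein series in \cite{HS}, and the passage from one place to all places is known for minimal representations \cite{GS}. We remark that Theorem \ref{T:A} reduces the multiplicity problem to a smaller group; we do not evaluate $m(\sigma_x)$ in general.

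Section \ref{S:peirce} contains the structure theory, and Section \ref{S:prelim} our conventions. The local results are in Section \ref{S:local}. After recalling the global notion of rank in Section \ref{S:rank}, we prove the convergence of $\theta$ in Section \ref{S:growth} and Theorem \ref{T:A} in Section \ref{S:formula}. Section \ref{S:small} is devoted to small representations.

\section{Peirce decomposition}\label{S:peirce}

In this section $k$ is any field of characteristic $0$. We use the following facts from \cite{RRS} and \cite[\S2]{KS}. Over $\bar k$ there are strongly orthogonal roots $\beta_1,\dots,\beta_r$ of $\mathfrak n$, with $\mathfrak{sl}_2$-triples $(x_{\beta_i},h_{\beta_i},e_{\beta_i})$. The element $h=\sum h_{\beta_i}$ acts on $\nb$, $\mathfrak m$, $\mathfrak n$ by $-2$, $0$, $2$. The roots of $\g$ with respect to the span of the $h_{\beta_i}$ form a system of type $C_r$. The variety $\Omega_j$ is the $M$-orbit of $x_{\beta_1}+\dots+x_{\beta_j}$, and its closure is $\Ob_j=\bigcup_{i\leq j}\Omega_i$. We write $\langle\cdot,\cdot\rangle$ for the Killing form.

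Fix $0<j<r$ and $x\in\Omega_j(k)$. Complete $x$ to an $\mathfrak{sl}_2$-triple $(x,h_1,e_1)$ over $k$ with $h_1\in\mathfrak m$ and $e_1\in\mathfrak n$, and put $h_2=h-h_1$. Over $\bar k$ this triple is $M$-conjugate to the sum of the first $j$ triples above. Hence the non-zero joint eigenvalues of $(h_1,h_2)$ on $\g$ are $(\pm2,0)$, $(0,\pm2)$ and $(\pm1,\pm1)$. Let $\g_{a,b}$ denote the joint eigenspaces, and put
\[
Z=\exp\g_{2,0},\quad Y=\exp\g_{1,1},\quad N_0=\exp\g_{0,2},\quad X=\exp\g_{1,-1}.
\]
A bar denotes the opposite group. Then $N=ZYN_0$, the groups $X$ and $\bar X$ lie in $M$, and
\[
M_x=R\ltimes\bar X,
\]
where $R$ is the centralizer of the triple in $M$, a reductive group. The group $U=XYZ$ is two-step nilpotent. The groups $N_0$ and $\bar N_0$ normalize $U$ and centralize $Z$.

An element $e_2\in\g_{0,2}(k)$ of rank $r-j$ lies in a triple $(x_2,h_2,e_2)$. Put
\[
w=\exp(e_2)\exp(-x_2)\exp(e_2)\in G(k).
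\]
This element has finite order, centralizes $Z$, and carries $\g_{a,b}$ to $\g_{a,-b}$. A subgroup of $G(k)$ containing $P(k)$ is parabolic \cite{BT}, so $P(k)$ and $w$ generate $G(k)$.

Write $y\in\nb$ as $y=y_2+y_1+y_0$ with $y_i\in\g_{-i,i-2}$, and define
\[
\Delta(y)=\det(\ad y_2:\g_{1,-1}\to\g_{-1,-1}),
\]
normalized so that $\Delta(x)=1$. The polynomial $\Delta$ is $X$-invariant. Let $E$ be the span of the polynomials $y\mapsto\Delta(my)$, $m\in M$.

\begin{lemma}\label{L:peirce}
\begin{enumerate}[\rm(1)]
\item If $\Delta(y)\neq0$, the $X$-orbit of $y$ contains
\[
y_2+y_0',\qquad y_0'=y_0+\tfrac12[(\ad y_2)^{-1}y_1,y_1],
\]
and $\rk y=j+\rk y_0'$. In particular, the zero set of $E$ is $\Ob_{j-1}$.
\item $\Delta(mz)=\Delta(z)\Delta(mx)$ for $m\in M$ and $z\in\g_{-2,0}$.
\item The functions $\xi\mapsto p(\exp(\xi)x)$ on $\g_{1,-1}$, with $p\in E$, include the constants and all linear forms.
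\item $[\g_{-1,1},\g_{-1,-1}]=\g_{-2,0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the formula in (1), apply $\exp\xi$ with $\xi=(\ad y_2)^{-1}y_1$. The subalgebras generated by $\g_{\pm2,0}$ and by $\g_{0,\pm2}$ commute, and they are of the same kind as $\g$, with degrees $j$ and $r-j$. Over $\bar k$ we may therefore assume that $y_2$ is a sum of some $x_{\beta_i}$ with $i\leq j$, and $y_0'$ a sum of some $x_{\beta_i}$ with $i>j$. Then $\Delta(y)\neq0$ exactly when all $i\leq j$ occur. This proves (1). It also shows that, on the Jordan algebra $\g_{-2,0}$ with unit $x$, the polynomial $\Delta$ is a positive power of the norm.

It suffices to check (2) for $m=ul\bar u$, with $u\in X$, $\bar u\in\bar X$ and $l$ centralizing $h_1$. Here $\bar u$ fixes $z$, while $\Delta$ is invariant under $u$ and transforms by a character under $l$.

The differential of $\Delta$ at $x$ is a non-zero multiple of the Jordan trace, so it equals $c\langle e_1,\cdot\rangle$ with $c\neq0$. For $\eta\in\g_{-1,1}$ we have $[\eta,x]=0$, and hence
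\[
\frac{d}{dt}\Big|_{t=0}\Delta(\exp(t\eta)\exp(\xi)x)=c\langle e_1,[[\eta,\xi],x]\rangle=-c\langle h_1,[\eta,\xi]\rangle=c\langle\eta,\xi\rangle.
\]
Together with $\Delta(\exp(\xi)x)=1$ this proves (3).

Finally, $\g_{0,-2}$ is stable under $\g_{0,0}$ and is killed by $\g_{1,-1}$. Since $\nb$ is an irreducible $\mathfrak m$-module, $\g_{0,-2}$ generates it under $\g_{-1,1}$. This gives (4).
\end{proof}

\section{Some preliminaries}\label{S:prelim}

Let $F$ be a local field of characteristic $0$, with normalized absolute value $|\cdot|$ and a non-trivial character $\psi$. In this section and the next we identify groups and varieties with their $F$-points. Representations are smooth. If $F$ is archimedean, they are Fr\'echet representations of moderate growth, all linear maps are continuous, and the irreducible representations of $G$ are the Casselman--Wallach ones \cite[Chapter 11]{Wa}. If $F$ is $p$-adic, representation spaces are discrete. We use the exactness of twisted coinvariants for $p$-adic vector groups, and the fact that a vector is zero if its images in all twisted coinvariants are zero \cite{BZ}.

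For $y\in\nb$ put $\psi_y(n)=\psi(\langle\log n,y\rangle)$. If $(\pi,V)$ is a representation of $G$, let $V^*(y)$ be the space of $(N,\psi_y)$-equivariant functionals on $V$. If $\mu\in V^*(y)$ and $m\in M$, then $\mu\circ\pi(m)\in V^*(m^{-1}y)$. The $N$-rank of $V$ is the largest rank of an element $y$ with $V^*(y)\neq0$. For a Schwartz function $\alpha\in\calS(N)$ put $\hat\alpha(y)=\int_N\alpha(n)\psi_y(n)\,dn$. Then
\begin{equation}\label{E:alpha}
\mu(\pi(\alpha)f)=\hat\alpha(y)\mu(f)\qquad(\mu\in V^*(y),\ f\in V).
\end{equation}

\begin{definition}\label{D:singular}\normalfont
The representation $V$ is \emph{supported on $\Ob_j$} if $\pi(\alpha)=0$ whenever $\hat\alpha$ vanishes on $\Ob_j$. For $0<j<r$, it is \emph{singular of rank $j$} if it is irreducible, supported on $\Ob_j$, and $V^*(y)\neq0$ for some $y\in\Omega_j$.
\end{definition}

By \eqref{E:alpha}, a representation supported on $\Ob_j$ has $N$-rank at most $j$. For $p$-adic $F$ the converse holds too. For archimedean $F$ the support condition also excludes derivatives transverse to $\Ob_j$. It is satisfied by the local components of automorphic representations of $N$-rank $j$ (Section \ref{S:rank}).

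\section{Singular representations over local fields}\label{S:local}

Fix $x\in\Omega_j$, with $0<j<r$, and keep the notation of Section \ref{S:peirce}. Throughout this section $V$ is supported on $\Ob_j$.

\begin{lemma}\label{L:N0}
Let $z\in\g_{-2,0}$ with $\Delta(z)\neq0$. Every $(ZY,\psi_z)$-equivariant functional $\mu$ on $V$ is $N_0$-invariant, and so lies in $V^*(z)$.
\end{lemma}

\begin{proof}
Let $F$ be $p$-adic. If $y_0\in\g_{0,-2}$ is non-zero, then $z+y_0$ has rank greater than $j$. Hence the $N_0$-module $V_{ZY,\psi_z}$ has no coinvariants for any non-trivial character, so $N_0$ acts trivially on it.

Let $F$ be archimedean. A polynomial $p$ on the real vector space $\nb$ corresponds to an element $D_p$ of the enveloping algebra of $\mathfrak n$, such that $d\pi(D_p)\pi(\alpha)=\pi(\alpha')$ with $\hat\alpha'=p\hat\alpha$. The vectors $\pi(\alpha)f$ span a dense subspace, so $d\pi(D_p)=0$ if $p$ vanishes on $\Ob_j$. By Lemma \ref{L:peirce}(1), this applies to
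\[
p(y)=\Delta(y)^2\langle\eta,y_0'\rangle,\qquad\eta\in\g_{0,2},
\]
and to its complex conjugate. Now $p$ is the sum of $\Delta(y_2)^2\langle\eta,y_0\rangle$ and a polynomial in $y_2,y_1$ that vanishes at $y_1=0$. Therefore
\[
0=\mu\circ d\pi(D_p)=\Delta(z)^2\,\mu\circ d\pi(D_{\langle\eta,\cdot\rangle}),
\]
and likewise for the conjugate. Thus $\mu$ is killed by the Lie algebra of $N_0$.
\end{proof}

Give $X$ the Haar measure which is self-dual for the pairing $\psi(\langle x,[\xi',w^{-1}\xi]\rangle)$ on $\g_{1,-1}$.

\begin{prop}\label{P:key}
Let $y\in\Omega_j$ with $\Delta(y)\neq0$, and let $\mu\in V^*(y)$. Then, for all $f\in V$,
\[
|\mu(\pi(w)f)|\leq|\Delta(y)|^{1/2}\int_X|\mu(\pi(u)f)|\,du.
\]
\end{prop}

\begin{proof}
Put $z=y_2$. Let $\rho$ be the representation of $XN$ on $\calS(X)$ induced from the character $\psi_z$ of $N$. Its restriction to $U$ is a Schr\"odinger representation, irreducible on $L^2(X)$. For $\lambda\in V^*(z)$ put
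\[
T_\lambda f(u)=\lambda(\pi(u)f),\qquad u\in X.
\]
This is a Schwartz function. Indeed, in the $p$-adic case it is fixed by open subgroups of $X$ and $Y$. In the archimedean case its growth is bounded by a polynomial of degree independent of $f$, and the Lie algebras of $X$ and $Y$ act by the derivations and by multiplication by all linear forms. The map $T_\lambda:V\to\calS(X)$ is $XN$-equivariant. By Lemma \ref{L:N0}, every $U$-map $V\to\calS(X)$ is of the form $T_\lambda$. So every $U$-map is $N_0$-equivariant.

Let $\calF$ be the Fourier transform on $\calS(X)$ with kernel
\[
|\Delta(z)|^{1/2}\,\psi(\langle z,[\xi',w^{-1}\xi]\rangle).
\]
It is unitary, and $\calF\rho(g)\calF^{-1}=\rho(wgw^{-1})$ for $g\in U$. Hence $\calF^{-1}T_\lambda\pi(w)$ is a $U$-map. Its $N_0$-equivariance says that
\[
T_\lambda\pi(wnw^{-1})=\calF\rho(n)\calF^{-1}T_\lambda\qquad(n\in N_0).
\]
Since $w$ is a product of elements of $N_0$ and $wN_0w^{-1}$, we get $T_\lambda\pi(w)=\calF'T_\lambda$ for a unitary operator $\calF'$ which also implements conjugation by $w$ on $U$. By Schur's lemma $\calF'=c\calF$ with $|c|=1$. Thus
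\[
\sup_X|T_\lambda\pi(w)f|\leq|\Delta(z)|^{1/2}\int_X|T_\lambda f|.
\]
By Lemma \ref{L:peirce}(1), $\mu=\lambda\circ\pi(u_0)$ for some $\lambda\in V^*(z)$ and $u_0\in X$. The proposition follows.
\end{proof}

\begin{cor}\label{C:rigid}
Let $y\in\Omega_j$ and $\mu\in V^*(y)$. The closed subspace
\[
\{f\in V:\ \mu(\pi(m)f)=0\text{ for all }m\in M\}
\]
is $G$-stable.
\end{cor}

\begin{proof}
It is $P$-stable. Let $f$ belong to it. Proposition \ref{P:key}, applied to $\mu\circ\pi(m)$, gives $\mu(\pi(m)\pi(w)f)=0$ whenever $\Delta(m^{-1}y)\neq0$. Such $m$ are dense in $M$, so the subspace is stable under $w$.
\end{proof}

Let $V_x$ be the largest Hausdorff quotient of $V$ on which $N$ acts by $\psi_x$. It is a representation of $M_x$ with dual space $V^*(x)$. We write $\bar f$ for the image of $f$ in $V_x$.

\begin{prop}\label{P:fibre}
Let $V$ be singular of rank $j$, with $V^*(x)\neq0$.
\begin{enumerate}[\rm(1)]
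\item If $y\in\Omega_j$ and $V^*(y)\neq0$, then $y$ lies in the orbit $\omega=Mx$.
\item $V_x$ has no non-trivial closed $M_x$-invariant subspace.
\item If $V'$ is also singular of rank $j$, every $M_x$-map $V_x\to V'_x$ is induced by a $G$-map $V\to V'$. In particular, the endomorphisms of $V_x$ are scalars, and $V$ is determined by $\omega$ and $V_x$.
\end{enumerate}
\end{prop}

\begin{proof}
The orbit $\omega$ is open in $\Omega_j$. Choose a neighborhood $B$ of $x$ in $\omega$ and a smooth map $s:B\to M$ with $s(y)^{-1}x=y$ and $s(x)=1$. Choose $\varphi\in C_c^\infty(B)$ with $\varphi(x)=1$. Given $f\in V$, extend
\[
y\mapsto\varphi(y)\pi(s(y))^{-1}f
\]
by zero to $\Omega_j$, and then to a smooth compactly supported function $a:\nb\to V$. Write $a=\hat b$ for a $V$-valued Schwartz function $b$ on $N$, and put $f^\natural=\int_N\pi(n)b(n)\,dn$. Then $\mu(f^\natural)=\mu(a(y))$ for $\mu\in V^*(y)$. It follows that $\mu(f^\natural)=0$ if $y\in\Omega_j\setminus\omega$, and that
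\begin{equation}\label{E:cutoff}
\overline{\pi(m)f^\natural}=\varphi(y)\,\big(ms(y)^{-1}\big)\cdot\bar f\qquad(m\in M,\ y=m^{-1}x).
\end{equation}
Here $ms(y)^{-1}\in M_x$, and the right side is zero if $y\notin B$. In particular $f^\natural\neq0$ if $\bar f\neq0$.

Let $\bar f\neq0$. Suppose that $\mu\in V^*(y)$ with $y\in\Omega_j\setminus\omega$, or that $\mu\in V^*(x)$ vanishes on $M_x\bar f$. In both cases $\mu(\pi(m)f^\natural)=0$ for all $m$. Corollary \ref{C:rigid} and the irreducibility of $V$ give $\mu=0$. This proves (1) and, by the Hahn--Banach theorem, (2).

Let $A:V_x\to V'_x$ be a non-zero $M_x$-map, and consider
\[
W=\{(f,f')\in V\oplus V':\ A\,\overline{\pi(m)f}=\overline{\pi'(m)f'}\text{ for all }m\in M\}.
\]
By Corollary \ref{C:rigid}, $W$ is a closed $G$-submodule and $W\cap V'=0$. By \eqref{E:cutoff}, it contains $(f^\natural,f'^{\,\natural})$ whenever $A\bar f=\bar f'$, so $W\neq0$. Hence $W$ is the graph of a $G$-map, and this map induces $A$.
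\end{proof}

As in the introduction, a singular representation $V$ is \emph{small} if $\dim V_x=1$. The next statement removes the hypothesis on differential operators from \cite[Proposition 8.3]{KS}.

\begin{cor}\label{C:L2}
Let $\omega\subseteq\Omega_j$ be an $M$-orbit. If the representation of $P$ on $L^2(\omega)$ extends to a unitary representation of $G$, then the space $V$ of $G$-smooth vectors is small.
\end{cor}

\begin{proof}
The representation is irreducible, already under $P$. The operator $\pi(\alpha)$ is multiplication by $\hat\alpha$, so $V$ is supported on $\Ob_j$. Evaluation at $x\in\omega$ is a non-zero element of $V^*(x)$ (see \cite{Po} for archimedean $F$), and $M_x$ acts on it by a character. Now apply Proposition \ref{P:fibre}(2).
\end{proof}

\section{$N$-rank}\label{S:rank}

From now on $k$ is a number field and $\psi$ is a non-trivial character of $k\backslash\A$. We write $\A=k_\infty\times\A_\fin$. An irreducible representation of $G(\A)$ is a product $\pi=\pi_\infty\otimes\pi_\fin$. Here $\pi_\infty$ is the completed tensor product of the archimedean components, and $\pi_\fin$ is the restricted tensor product of the others. Functionals are required to be continuous on $\pi_\infty\otimes f_\fin$ for every $f_\fin\in\pi_\fin$.

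Automorphic forms are understood as in \cite[\S9.2]{KS}. If $\Theta$ is a $G(k)$-invariant functional on $\pi$, then $g\mapsto\Theta(\pi(g)f)$ is an automorphic form, since $\pi_\infty$ has an infinitesimal character and moderate growth. Thus $m(\pi)$ is the dimension of the space of such functionals. It is finite, by Harish-Chandra's finiteness theorem. We have the Fourier expansion
\[
\Theta=\sum_{y\in\nb(k)}\Theta_y,\qquad\Theta_y(f)=\int_{N(k)\backslash N(\A)}\Theta(\pi(n)f)\bar\psi_y(n)\,dn,
\]
and $\Theta_y\circ\pi(\gamma)=\Theta_{\gamma^{-1}y}$ for $\gamma\in M(k)$.

The next lemma is essentially \cite[Theorem 9.4]{KS}. In it we allow one finite component of $\pi$ to be an arbitrary smooth representation.

\begin{lemma}\label{L:rank}
Let $\Theta$ be a $G(k)$-invariant functional on $\pi$, and let $v$ be any place.
\begin{enumerate}[\rm(1)]
\item If $\pi_v$ has $N$-rank at most $i$, then $\Theta_y=0$ for $\rk y>i$.
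\item Suppose that $\Theta_y=0$ for $\rk y>i$. Then $\Theta\circ\pi_v(\alpha)=0$ for all $\alpha\in\calS(N(k_v))$ such that $\hat\alpha$ vanishes on $\Ob_i$. If $\Theta\neq0$ and $\pi_v$ is irreducible, then $\pi_v$ is supported on $\Ob_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), restrict $\Theta_y$ to the factor $\pi_v$. The first claim in (2) follows from \eqref{E:alpha} and the Fourier expansion. It implies that $\Theta(\pi(g)\pi_v(\alpha)f)=0$ for $g\in G(k)G(\A^v)$, where $\A^v$ denotes the ad\`eles away from $v$. By weak approximation this holds for all $g\in G(\A)$. If $\pi_v$ is irreducible and $\pi_v(\alpha)\neq0$, the vectors $\pi(g)\pi_v(\alpha)f$ span a dense subspace, so $\Theta=0$.
\end{proof}

Suppose that $\pi$ is irreducible and $\Theta\neq0$, and let $j$ be the largest rank of an element $y$ with $\Theta_y\neq0$. Then every $\pi_v$ has $N$-rank $j$ and is supported on $\Ob_j$. If $0<j<r$, every $\pi_v$ is therefore singular of rank $j$.

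\section{Growth of Fourier coefficients}\label{S:growth}

Fix $x\in\Omega_j(k)$, with $0<j<r$, and use Section \ref{S:peirce} over $k$. For each finite place $p$ choose an open compact subgroup $K_p\subset G(k_p)$ containing $w$, with $K_p=G(\calO_p)$ for almost all $p$. Put $K=\prod K_p$ and
\[
\delta_p(y)=\max_{\kappa\in K_p\cap M}|\Delta(\kappa y)|_p\qquad(y\in\nb(k_p)).
\]
Choose a basis $\Delta_1,\dots,\Delta_n$ of $E$ consisting of $M(k)$-translates of $\Delta$. Since $K_p\cap M$ is compact and Zariski dense in $M$, the function $\delta_p$ is bounded above and below by constant multiples of $\max_i|\Delta_i|_p$. The two functions are equal for almost all $p$. For $u\in X(k_p)$ let $\|u\|_p$ be the maximum of $1$ and the absolute values of the coordinates of $\log u$ in a fixed $k$-basis.

\begin{lemma}\label{L:delta}
There are constants $c_p>0$, almost all equal to $1$, with the following property. If $y\in\Omega_j(k_p)$ and $|\Delta(y)|_p=\delta_p(y)$, then
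\[
\delta_p(uy)\geq\max(1,c_p\|u\|_p)\,\delta_p(y)\qquad(u\in X(k_p)).
\]
\end{lemma}

\begin{proof}
First, $\delta_p(uy)\geq|\Delta(uy)|_p=\delta_p(y)$. Next, write $y=u_0y_2$ with $u_0\in X(k_p)$. Parts (2) and (3) of Lemma \ref{L:peirce} give
\[
\delta_p(uy)=\delta_p(y)\,\delta_p(uu_0x)\geq b_p\|uu_0\|_p\,\delta_p(y),
\]
where $b_p>0$ and $b_p=1$ for almost all $p$. The case $u=1$ shows that $\|u_0\|_p\leq b_p^{-1}$. Since $\|u\|_p\leq\|uu_0\|_p\|u_0\|_p$, we can take $c_p=b_p^2$.
\end{proof}

\begin{lemma}\label{L:unram}
The following hold for almost all $p$.
\begin{enumerate}[\rm(1)]
\item If $y\in M(k_p)x$ is integral and $\delta_p(y)=1$, then $y\in M(\calO_p)x$.
\item If $V$ is a singular representation of $G(k_p)$ of rank $j$ with $V_x\neq0$, and $f\neq0$ is fixed by $K_p$, then $\bar f\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost all $p$, the element $y$ in (1) is an $\calO_p$-point of $\Omega_j$, and the transporter from $x$ to $y$ is a torsor under the smooth $\calO_p$-group $M_x$. Its quotient by $M_x^\circ$ is finite over $\calO_p$ and has a $k_p$-point, hence an $\calO_p$-point. This point lifts to the transporter by Lang's theorem and Hensel's lemma.

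For (2), take $0\neq\mu\in V^*(x)$. By Corollary \ref{C:rigid} there are $m\in M(k_p)$ with $\mu(\pi(m)f)\neq0$. For these, $y=m^{-1}x$ is integral, so $\delta_p(y)\leq1$. Choose such an $m$ with $\delta_p(y)$ maximal. Multiplying $m$ on the right by an element of $K_p\cap M$, we arrange that $|\Delta(y)|_p=\delta_p(y)$. By Lemma \ref{L:delta} and maximality, $\mu(\pi(mu)f)=0$ for $u\in X(k_p)\setminus X(\calO_p)$. Since $w$ fixes $f$ and $X(\calO_p)$ has volume $1$, Proposition \ref{P:key} gives
\[
|\mu(\pi(m)f)|\leq\delta_p(y)^{1/2}|\mu(\pi(m)f)|.
\]
Hence $\delta_p(y)=1$. By (1), $m\in M_x(k_p)K_p$, and so $\bar f\neq0$.
\end{proof}

We also need a form of reduction theory for $M_x$. Fix a submultiplicative algebraic norm on $G(k_\infty)$, and put $\|u\|=\prod\|u_p\|_p$ for $u\in X(\A_\fin)$. Below, $c$ denotes a positive constant which may change from one occurrence to the next.

\begin{lemma}\label{L:height}
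There is a function $H:M(k)\backslash M(\A)\to[1,\infty)$ such that:
\begin{enumerate}[\rm(1)]
\item $H(mg)\ll H(m)$ for $g$ in a compact set, $H(mu)\ll\|u\|^cH(m)$ for $u\in X(\A_\fin)$, and $H(g)\ll\|g\|^c$ for $g\in M(k_\infty)$;
\item every $g\in M_x(\A)$ equals $\gamma g'$, where $\gamma\in M_x(k)$, the finite part $g'_\fin$ lies in a fixed compact set, and $\|g'_\infty\|\ll H(g)^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0$ be a faithful self-dual $k$-representation of $R=M_x/\bar X$. Since $M/M_x=\Omega_j$ is quasi-affine, $L_0$ embeds as an $M_x$-module in a $k$-representation $L$ of $M$ \cite{BHM}. Let $\|\xi\|=\prod_v\|\xi\|_v$ be the usual height on $L(\A)$, and put
\[
H(m)=\max\Big(1,\ \sup_{0\neq\xi\in L(k)}\|m^{-1}\xi\|^{-1}\Big).
\]
By the product formula $H$ is finite, and (1) follows by estimating operator norms.

The quotients $\bar X(k)\backslash\bar X(\A)$ and $R^\circ(\A)\backslash R(\A)$ are compact. By reduction theory for $R^\circ$ \cite{Bo}, we can therefore choose $g'=\bar u\,a\,g_0$ as follows. The elements $\bar u\in\bar X(\A)$ and $g_0\in R(\A)$ lie in fixed compact sets, and $a$ is a positive real point of a maximal $k$-split torus of $R$, embedded diagonally at infinity. If $\xi\in L_0(k)$ is a fixed vector of weight $\chi$ for this torus, then $\bar u$ fixes $\xi$, so
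\[
\|g'^{-1}\xi\|\ll\chi(a)^{-[k:\mathbb Q]}.
\]
Thus $\chi(a)\ll H(g)$. These weights generate the character group and are closed under inversion. Hence $\|a\|\ll H(g)^c$.
\end{proof}

Now let $\pi$ be as in Theorem \ref{T:A}, and assume that $x\in\omega_v$ for all $v$. By Lemma \ref{L:unram}(2), the restricted tensor product $\sigma_x=\otimes\sigma_{x,v}$ is defined, and it is the space of $(N(\A),\psi_x)$-coinvariants of $\pi$. By Proposition \ref{P:fibre}, its finite part $\sigma_\fin$ is an irreducible $M_x(\A_\fin)$-module.

Let $\lambda$ be an $M_x(k)$-invariant functional on $\sigma_x$, viewed as a functional on $\pi$. For $y=\gamma^{-1}x$ with $\gamma\in M(k)$, put $\lambda_y=\lambda\circ\pi(\gamma)$. This depends only on $y$.

\begin{prop}\label{P:growth}
The series $\theta=\sum_{y\in M(k)x}\lambda_y$ converges absolutely. For each $f_\fin$, the sum $\sum_y|\lambda_y(f_\infty\otimes f_\fin)|$ is bounded by a continuous seminorm of $f_\infty$.
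\end{prop}

\begin{proof}
\emph{Step 1: a uniform seminorm.} Class numbers of $M_x$ are finite \cite{Bo} and $\sigma_\fin$ is irreducible. Hence $\sigma_\fin$ is spanned by the $M_x(k)$-translates of finitely many vectors $s_i$. Choose a continuous seminorm $\nu$ on $\pi_\infty$ which dominates the functionals $\lambda(\,\cdot\otimes s_i)$. By moderate growth we may replace $\nu(f)$ by $\sup_g\|g\|^{-b}\nu(\pi(g)f)$, for large $b$, and so assume that
\[
\nu(\pi(g)f)\leq\|g\|^b\nu(f)\qquad(g\in G(k_\infty)).
\]
As $\lambda$ is $M_x(k)$-invariant, the functional $\lambda(\,\cdot\otimes f')$ has finite norm with respect to $\nu$ for every $f'\in\pi_\fin$.

Fix $f_\fin$. For $m\in M(\A_\fin)$ put
\[
\Phi(m)=\max_{\kappa\in K}\big\|\lambda(\,\cdot\otimes\pi(m\kappa)f_\fin)\big\|_\nu,\qquad\delta(m)=\prod_p\delta_p(m^{-1}x).
\]
Both functions are right invariant under $K\cap M(\A_\fin)$. There is an open compact subgroup $\Lambda\subset\nb(\A_\fin)$ such that $\Phi(m)=0$ unless $m^{-1}x\in\Lambda$. In particular, $\delta$ is bounded on the support of $\Phi$.

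\emph{Step 2: the region $\delta\geq t$.} We claim that there is $B$, independent of $t>0$, such that
\begin{equation}\label{E:base}
\Phi(m)\ll_tH(m)^B\qquad\text{if }\delta(m)\geq t.
\end{equation}
Suppose that $y=m^{-1}x\in\Lambda$ and $\delta(m)\geq t$. Then $\delta_p(y)=1$ outside a finite set of places depending only on $t$. At each place of that set, $y$ lies in a compact subset of $\Omega_j(k_p)$ depending only on $t$. The orbit $\omega_p$ is closed in $\Omega_j(k_p)$ and the orbit map is open. Together with Lemma \ref{L:unram}(1), this gives $m=gm_0$, with $g\in M_x(\A_\fin)$ and $m_0$ in a compact set depending only on $t$.

Write $g=\gamma g'$ in $M_x(\A)$ as in Lemma \ref{L:height}(2). Then
\[
\lambda(f_\infty\otimes\pi(m\kappa)f_\fin)=\lambda(\pi(g'_\infty)f_\infty\otimes\pi(g'_\fin m_0\kappa)f_\fin).
\]
For fixed $t$, the vectors $\pi(g'_\fin m_0\kappa)f_\fin$ range over a finite set. So $\Phi(m)\ll_t\|g'_\infty\|^b\ll_tH(m)^{bc}$, which is \eqref{E:base}.

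\emph{Step 3: the maximum principle.} Let $A$ be large, and put
\[
\Psi(m)=\Phi(m)H(m)^{-B}\delta(m)^A,\qquad S(t)=\sup_{\delta(m)\geq t}\Psi(m).
\]
By Step 2, $S(t)$ is finite. Given $m$, multiply it on the right by an element of $K\cap M(\A_\fin)$ so that $|\Delta(m^{-1}x)|_p=\delta_p(m^{-1}x)$ for all $p$. This changes $\Psi(m)$ by a bounded factor. Since $w\in K$, applying Proposition \ref{P:key} successively at the places of a sufficiently large finite set gives
\[
\Phi(m)\leq\delta(m)^{1/2}\int_{X(\A_\fin)}\Phi(mu)\,du.
\]
By Lemma \ref{L:delta} we have $\delta(mu)\geq\delta(m)$ and $\delta(mu)\gg\|u\|\delta(m)$. Using Lemma \ref{L:height}(1), we obtain
\[
\Psi(m)\ll\delta(m)^{1/2}S(\delta(m))\int_{X(\A_\fin)}\|u\|^{cB-A}\,du.
\]
The integral converges once $A>cB+\dim X+1$. So there is $\epsilon>0$ such that $\Psi(m)\leq\frac12S(\delta(m))$ whenever $\delta(m)<\epsilon$. Then $S(t)\leq\max(S(\epsilon),\frac12S(t))$ for all $t>0$. As $S(t)$ is finite, $S(t)\leq S(\epsilon)$. We have proved that
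\begin{equation}\label{E:all}
\Phi(m)\ll H(m)^B\delta(m)^{-A}\qquad\text{for all }m\in M(\A_\fin).
\end{equation}

\emph{Step 4: rational points.} We have $\lambda_y(\,\cdot\otimes f_\fin)=0$ unless $y$ lies in the lattice $\nb(k)\cap\Lambda$ of $\nb(k_\infty)$. Let $y\in M(k)x$ lie in this lattice, and put $T=2+\|y\|_\infty$. Some $\Delta_i(y)$ is a non-zero element of a fixed fractional ideal. By the product formula,
\[
\prod_p\delta_p(y)\gg T^{-c},\qquad|\Delta_i(y)|_v\gg T^{-c}\quad(v\mid\infty).
\]

For archimedean $v$ and $t\geq1$, the set of $y'\in\omega_v$ with $\|y'\|\leq t$ and $\max_i|\Delta_i(y')|_v\geq1/t$ is compact. The supremum over this set of $\inf\{\|m\|:m^{-1}x=y'\}$ is thus a finite semi-algebraic function of $t$, so it has polynomial growth. Hence $y=m^{-1}x$ for some $m\in M(k_\infty)$ with $\|m\|\ll T^c$. By real approximation \cite[Theorem 7.7]{PR}, $M_x(k_\infty)$ is the product of $M_x(k)$ and a compact set. So we can also write $y=\gamma^{-1}x$ with $\gamma\in M(k)$ and $\|\gamma_\infty\|\ll T^c$.

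Now $H(\gamma_\fin)=H(\gamma_\infty^{-1})\ll T^c$, and \eqref{E:all} gives
\[
|\lambda_y(f_\infty\otimes f_\fin)|\leq\Phi(\gamma_\fin)\,\nu(\pi(\gamma_\infty)f_\infty)\ll T^c\nu(f_\infty).
\]
Finally, $\lambda_y$ is $(N(k_\infty),\psi_y)$-equivariant. Replacing $f_\infty$ by its derivatives along $N(k_\infty)$, we gain any negative power of $T$ at the cost of changing the seminorm. The proposition follows.
\end{proof}

\section{Global multiplicity of singular representations}\label{S:formula}

We keep $\pi$, $x$ and $\lambda$ as above. The functional $\theta$ is $P(k)$-invariant.

\begin{lemma}\label{L:poisson}
Let $z\in\g_{-2,0}(k)$ with $\Delta(z)\neq0$. Every functional $\tau$ on $\pi$ which is $U(k)$-invariant and $(Z(\A),\psi_z)$-equivariant is invariant under $w$.
\end{lemma}

\begin{proof}
Expand $\tau$ in a Fourier series along $Y(k)\backslash Y(\A)$. Since $\Delta(z)\neq0$, each coefficient is equivariant for $(ZY)(\A)$ with a character $\psi_y$, where $y\in X(k)z$. Lemma \ref{L:N0}, conjugated by an element of $X(k)$ and applied at every place, shows that this coefficient is $(N(\A),\psi_y)$-equivariant. In particular it is $N_0(k)$-invariant, and hence so is $\tau$.

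The same argument applies to $\tau\circ\pi(w)$, so $\tau$ is also $\bar N_0(k)$-invariant. The element $w$ is a product of elements of these two groups.
\end{proof}

\begin{thm}\label{T:converse}
There is a $G(k)$-invariant functional $\Theta$ on $\pi$ such that $\Theta_x=\lambda$ and $\Theta_y=0$ for all $y\in\Omega_j(k)\setminus M(k)x$.
\end{thm}

\begin{proof}
Fix a finite place $p$. Put $F=k_p$ and $V=\pi_p$, and write $\pi=V\otimes\pi'$. The group $G(k)$ acts diagonally on $V\oplus\pi'^*$, where $\pi'^*$ is the space of functionals on $\pi'$. For $a\in V$ put
\[
\tilde a=(a,\ \theta(a\otimes\cdot\,))\in V\oplus\pi'^*.
\]
The map $a\mapsto\tilde a$ is $P(k)$-equivariant.

Let $V^0$ be the span of the spaces $\pi_p(\beta)V$, where $\beta\in\calS(Z(F))$ and the Fourier transform $\hat\beta$ is supported in $\{z\in\g_{-2,0}(F):\Delta(z)\neq0\}$. It is non-zero, and stable under $N(F)$ and $w$. On $V^0\otimes\pi'$ we have
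\[
\theta=\sum_{\Delta(z)\neq0}\ \sum_{y_2=z}\lambda_y.
\]
Lemma \ref{L:poisson} applies to each inner sum. Therefore
\begin{equation}\label{E:w}
w\tilde a=\widetilde{wa}\qquad(a\in V^0).
\end{equation}

Let $\calV\subseteq V\oplus\pi'^*$ be the $G(k)$-module generated by the vectors $\tilde a$ with $a\in V^0$. We shall prove that $\calV$ is the graph of a map $V\to\pi'^*$.

\emph{Step 1: $\calV$ is a smooth representation of $G(F)$.} Give $G(k)$ the topology induced from $G(F)$, and let $a\in V^0$. The stabilizer of $\tilde a$ contains a neighborhood of $1$ in $P(k)$. By \eqref{E:w}, it also contains a neighborhood of $1$ in $wP(k)w^{-1}$. The first of these groups contains $\bar X(k)$, and the second contains $\bar Y(k)$ and $\bar N_0(k)$. By Lemma \ref{L:peirce}(4), the commutators of small elements of $\bar X(k)$ and $\bar Y(k)$ generate a neighborhood of $1$ in $\bar Z(k)$. The product map
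\[
\bar Z\times\bar Y\times\bar N_0\times P\to G
\]
is an open immersion over $k$, so the stabilizer of $\tilde a$ is open in $G(k)$.

Thus every vector in $\calV$ has an open stabilizer. Since $G(k)$ is dense in $G(F)$, the action extends uniquely to a smooth action of $G(F)$. The projection $\calV\to V$ is $G(F)$-equivariant, and it is onto because $V$ is irreducible. The open immersion also shows that $P(k)$ is dense in $P(F)$.

\emph{Step 2: $\calV$ is supported on $\Ob_j$.} Let $W\subseteq\pi'^*$ be the image of $\calV$ under the second projection. It is a smooth $G(F)$-module, and evaluation is a $G(k)$-invariant functional on the $G(\A)$-module $W\otimes\pi'$. Apply Lemma \ref{L:rank}(1) at a place other than $p$, and then Lemma \ref{L:rank}(2) at $p$. Since $\pi'$ separates the elements of $W$, we find that $W$ is supported on $\Ob_j$. So is $\calV\subseteq V\oplus W$.

\emph{Step 3: the kernel $\calK$ of $\calV\to V$ has no functionals of rank $j$.} Let $\Gamma$ be the $P(k)$-module generated by the vectors $\tilde a$ with $a\in V^0$. It is $P(F)$-stable, it generates $\calV$, and it projects injectively to $V$. Let $y\in\Omega_j(F)$. By Corollary \ref{C:rigid}, an element of $\calV^*(y)$ which vanishes on $\Gamma$ is zero. So the first of the two maps of twisted coinvariants
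\[
\Gamma_y\longrightarrow\calV_y\longrightarrow V_y
\]
is onto. By exactness the composite is injective. Hence $\calV_y\to V_y$ is injective, and $\calK_y=0$.

\emph{Step 4: $\calK=0$.} We have $\calK\subseteq\pi'^*$. Evaluation on $\calK\otimes\pi'$ is $G(k)$-invariant, and by Steps 2 and 3 its Fourier coefficients of rank at least $j$ vanish. If $\calK\neq0$, Lemma \ref{L:rank}(2) shows that $\pi_v$ is supported on $\Ob_{j-1}$ for $v\neq p$. This is impossible, since $\pi_v$ has $N$-rank $j$.

Therefore $\calV$ is the graph of a $G(k)$-map $V\to\pi'^*$. This map is a $G(k)$-invariant functional $\Theta$ on $\pi$, and $\Theta=\theta$ on $V^0\otimes\pi'$. On this $N(\A)$-stable subspace, $\Theta_y$ equals $\lambda_y$ if $y\in M(k)x$, and is zero otherwise. If $\Delta(y)\neq0$, choose $\beta$ as above with $\hat\beta(y_2)=1$. Every $\psi_y$-equivariant functional $\mu$ satisfies $\mu=\mu\circ\pi_p(\beta)$, so the formula for $\Theta_y$ holds on all of $\pi$. Each $M(k)$-orbit in $\Omega_j(k)$ contains an element with $\Delta\neq0$, and the theorem follows.
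\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Consider the map $\Theta\mapsto(\Theta_x)_x$, from the space of $G(k)$-invariant functionals on $\pi$ to the product of the spaces of $M_x(k)$-invariant functionals on the $\sigma_x$. By Proposition \ref{P:fibre}(1), the coefficients of rank $j$ outside $\prod\omega_v$ vanish. So if $\Theta$ is in the kernel, all its coefficients of rank at least $j$ vanish, and $\Theta=0$ by Lemma \ref{L:rank}(2). By Theorem \ref{T:converse}, the image contains every factor of the product. As $m(\pi)$ is finite, the map is bijective.
\end{proof}

\section{Global uniqueness of small representations}\label{S:small}

If all $\pi_v$ are small, each $\sigma_x$ is a character, and Theorem \ref{T:A} becomes
\begin{equation}\label{E:count}
m(\pi)=\#\Big\{x\in M(k)\backslash\big(\Omega_j(k)\cap\textstyle\prod_v\omega_v\big):\ \sigma_x\text{ is trivial on }M_x(k)\Big\}.
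\end{equation}
For standard $G$, two elements of $\Omega_j(k)$, $j<r$, which are $M(k_v)$-conjugate for all $v$ are $M(k)$-conjugate \cite[Theorem 4.2]{KS}. This proves Corollary \ref{C:B}.

\subsection{One place}
Let $G$ be standard, and let $S$ be the simply connected cover of the derived group of $R^\circ$. The simple factors referred to in Theorem \ref{T:C} are those of $S$. We recall their description; see \cite[\S4]{KS}.
\begin{itemize}
\item If $J=H_r(D)$ with $D$ associative, they are the factors of $\SL_{r-j}(D)$ and of the isometry group of the non-degenerate hermitian form of rank $j$ defined by $x$.
\item If $G$ has type $E_7$, then $S$ is a form of $\Spin_{10}$ for $j=1$ and of $\Spin_9$ for $j=2$.
\item If $J=J_2(Q)$, then $S=\Spin(Q)$ when $\dim Q\geq3$, and $S$ is trivial otherwise.
\end{itemize}
Over $\bar k$, the group $M_x$ is the semidirect product of $\mathbb G_m$ and the stabilizer of $x$ in $M_\der$. It is connected unless $G=\Sp_{2r}$. In that case $R=\OO(x)\times\GL_{r-j}$, where $\OO(x)$ is the orthogonal group of the quadratic form of rank $j$ defined by $x$. The remarks following Theorem \ref{T:C} can be read off from this list, together with the fact that $S$ is quasi-split at almost all places.

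\begin{proof}[Proof of Theorem \ref{T:C}]
By Section \ref{S:rank}, all components of $\pi$ are singular of rank $j$. By Theorem \ref{T:A} and the Hasse principle, $m(\pi)=m(\sigma_x)$ for a single $x\in\Omega_j(k)$. Let $\lambda\neq0$ be an $M_x(k)$-invariant functional on $\sigma_x$, and let $C=S\ltimes\bar X$.

The group $S(k_v)$ is perfect, since its simple factors are simply connected and isotropic \cite[\S7.2]{PR}. The group $\bar X(k_v)$ consists of commutators with the one-parameter subgroup of $R$ generated by $h_2$. So $C(k_v)$ acts trivially on the line $\sigma_{x,v}$. The stabilizer of $\lambda$ in $C(\A)$ is therefore a closed subgroup containing $C(k)$ and $C(k_v)$. By strong approximation \cite[Theorem 7.12]{PR}, it is all of $C(\A)$.

Let $v'$ be any place. Then $\sigma_{x,v'}$ has a non-zero $C(k_{v'})$-invariant functional. The image of $C(k_{v'})$ in $M_x(k_{v'})$ is normal, so it acts trivially on $\sigma_{x,v'}$, by Proposition \ref{P:fibre}(2). If $R$ is connected, the quotient of $M_x(k_{v'})$ by this image is abelian. The same holds for $R=\OO(x)\times\GL_{r-j}$ with $j\neq2$, as one sees from the determinant and the spinor norm. In these cases parts (2) and (3) of Proposition \ref{P:fibre} show that $\sigma_{x,v'}$ is one-dimensional. So $\pi$ is small everywhere and $m(\pi)=1$.

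There remains the case $G=\Sp_{2r}$, $j=2$. Here $\GL_{r-2}$ acts by scalars, and $\sigma=\sigma_{x,v'}$ is an irreducible representation of $\OO(x)(k_{v'})$ whose endomorphisms are scalars. Let $T$ be the torus $\mathrm{SO}(x)$, and let $\varepsilon$ be a rational reflection. For $t\in T(k_{v'})$ the operator $\sigma(t)+\sigma(t)^{-1}$ is an endomorphism, hence a scalar. If every $\sigma(t)$ is a scalar, then $\sigma$ is a character. Otherwise some $\sigma(t)$ has a proper non-zero eigenspace $L$. It is not $\varepsilon$-stable, so $\sigma=L\oplus\varepsilon L$. Every $T$-endomorphism of $L$ extends to $\sigma$, and it follows that $L$ is a line. In both cases $\sigma|_T$ is multiplicity free, with characters $\chi_{v'}^{\pm1}$.

Since class numbers of $T$ are finite, each function $t\mapsto\lambda(\sigma_x(t)f)$ is a finite linear combination of automorphic characters $\chi$ of $T(\A)$. Their local components are $\chi_{v'}^{\pm1}$ at every place, by linear independence of characters. Any two such characters are equal or inverse to each other. To see this, base change to the splitting field of $T$ and apply the uniqueness of isobaric sums \cite[Theorem 4.4]{JS} to $\chi\boxplus\chi^{-1}$. Thus $\lambda$ is the sum of its components for one pair $\chi^{\pm1}$, which does not depend on $\lambda$. The reflection $\varepsilon$ interchanges these components, so $\lambda$ is determined by its $\chi$-component. The latter is unique up to a scalar, by the local description. Hence $m(\pi)=1$.
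\end{proof}

\subsection{Two examples}
Let $D$ be a quaternion division algebra over $k$. We use the local theta correspondence in the stable range, in the following form \cite{Li1}, \cite{Li2}. Let $x$ be a hermitian or skew-hermitian form of rank one over $D$. Let $G'$ be the isometry group of a split form of the opposite type, with Witt index $n\geq2$ and Siegel Levi subgroup $\GL_n(D)$. For every irreducible unitary representation $\tau_v$ of the isometry group of $x$, there is an irreducible unitary representation of $G'(k_v)$ whose restriction to the Siegel parabolic is unitarily induced from $\tau_v\otimes\psi_x$. This holds up to a twist by the local component of a fixed automorphic character of $\GL_n(D)$. The representation is unramified when all the data are.

\smallskip
\noindent\underline{The condition on the stabilizer is needed.}
Let $J=H_r(D)$ and $j=1$, and suppose that $D$ ramifies at a finite place $v$ whose residue field has odd order $q$. The isometry group of $x$ is $\SL_1(D)$, which has automorphic multiplicities greater than one by Labesse and Langlands \cite{LL}. We need such a representation with a one-dimensional component at $v$.

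Let $\zeta$ be a character of $\mathbb F_{q^2}^\times$ such that $\zeta^{q-1}$ has order two. The associated two-dimensional representation of $D_v^\times$ of depth zero restricts to $\SL_1(D_v)$ as $\eta\oplus\eta$, for a quadratic character $\eta$. Globalize it, up to a twist, to a unitary automorphic representation $\tilde\tau$ of $D^\times(\A)$ which is special at some split place. Then $\tilde\tau$ has no self-twists.

For $\phi\in\tilde\tau$, integrate $|\phi(g_1g)|^2$ over $g_1\in\SL_1(D)(k)\backslash\SL_1(D)(\A)$. The result is a function of $g$ on a compact abelian group. Its non-constant Fourier coefficients are inner products of $\phi$ with its twists, so they vanish. Hence restriction of functions to $\SL_1(D)(\A)$ is injective on $\tilde\tau$. We obtain a representation $\tau$ of $\SL_1(D)(\A)$ with $\tau_v=\eta$ and $m(\tau)\geq2$.

Lift each component of $\tau$ to $G'$ and pull it back to $G$. It remains irreducible, because $M$ is transitive on the orbit of $x$ and $M_x$ maps onto $\SL_1(D)$, over every completion. This gives a singular representation $\pi$. Evaluation at $x$ maps $\sigma_x$ onto a dense subspace of $\tau$, twisted by an automorphic character of $M_x$. So $\pi_v$ is small, while $m(\pi)\geq m(\tau)\geq2$ by Theorem \ref{T:A}.

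\smallskip
\noindent\underline{The Hasse principle is needed.}
Let $x$ be skew-hermitian. Then $G=G'$ is an inner form of $\Sp_{4n}$ which is not standard. Take $\tau$ trivial. Every $\pi_v$ is realized on $L^2(\omega_v)$, and the character $\sigma_{x'}$ is trivial on $M_{x'}(k)$ for each rational $x'\in\prod\omega_v$. By \eqref{E:count}, $m(\pi)$ is the number of classes of skew-hermitian forms which are everywhere locally isometric to $x$. If $D$ ramifies at $s$ places, this number is $2^{s-2}$ \cite[Chapter 10, \S4]{Sch}. Thus, outside the standard groups, representations which are small at every place can have arbitrarily large multiplicity.

\end{document}
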